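\documentclass{llncs}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1\ }}

\begin{document}

\title{A Simple Lower Bound on Token Dissemination\\
in Highly Connected Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
    Suppose that $k$ tokens have to reach all $n$ nodes of a network
    that an adversary rewires in every round while keeping it
    $c$-vertex connected. Haeupler and Kuhn showed that
    token-forwarding algorithms need $\Omega(nk/(c\log^{3/2}n))$
    rounds. Their proof combines several layers of concentration
    bounds with a theorem of Jackson and Jord\'an on connectivity
    augmentation. We give a self-contained proof that consists of one
    elementary random choice and two short counting arguments. It
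    yields the stronger bound $\Omega(nk/(c\log n))$.

    Separately, we show that the lower bounds of the same paper for
    multiple tokens per round and for interval connectivity do not
    hold for all the initial token distributions for which they are
    stated.
\end{abstract}

\section{Introduction}

When the links of a network keep changing, even delivering a
collection of messages to all participants can be slow. Kuhn, Lynch,
and Oshman~\cite{KLO} made this precise in a synchronous model with
$n$ nodes and $k$ messages, called tokens. In each round, every node
picks one of the tokens it knows. An adversary then picks a graph, and
every node hears the tokens of its neighbors. If the graph has to be
$c$-vertex connected, a token that is sent by all its holders gains
$c$ new holders or reaches everybody. Handling the tokens one at a
time therefore takes $O(nk/c)$ rounds.

For $c=1$, Dutta, Pandurangan, Rajaraman, and Sun~\cite{DPRS} proved
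that this is optimal up to a factor of $O(\log n)$. Haeupler and
Kuhn~\cite{HK} took their argument in four directions: vertex
connectivity, multiple tokens per round, interval connectivity, and
partial dissemination. Our subject is their
$\Omega(nk/(c\log^{3/2}n))$ bound for vertex
connectivity~\cite[Theorem~6]{HK}. We regard it as their main theorem.
It has by far the longest proof, and it is the only one of the four
that matches the upper bound in its dependence on the new parameter.
Our contributions are as follows.

\paragraph{Vertex Connectivity:}
We give a short proof that $\Omega\big(\frac{nk}{c\log n}\big)$ rounds
are necessary (Theorem~\ref{thm:main}). As in~\cite{HK}, the algorithm
may be centralized and randomized, and the initial distribution is
arbitrary as long as the nodes know at most a constant fraction of the
tokens on average.

The proof in~\cite{HK} first reduces the adversary's task to making
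some set of $O(c\log n)$ nodes $c$-vertex connected. This takes nested
Chernoff bounds and a union bound over node sets and their messages.
It then raises the degrees within the set in two stages, using a tail
bound for weighted sums and further union bounds. Finally, it turns
large degrees into connectivity by a theorem of Jackson and
Jord\'an~\cite{JJ}.

We never have to make such a set highly connected by itself. The
adversary gives up on most of the nodes at the outset and no longer
counts what they learn. This costs a constant factor. These nodes, the
\emph{hub}, can form a clique at no charge, and an edge into the hub
can do harm in one direction only. The graph of each round then has
three layers: the hub, a set of $O(c\log n)$ nodes with $c$ neighbors
each in the hub, and the remaining nodes with $c$ neighbors each in
that set. Any such graph is $c$-vertex connected. Both sets of edges
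between layers are found by counting, from a single property of a
random matrix that does not refer to the messages.

\paragraph{Multiple Tokens per Round and Interval Connectivity:}
One would like similar proofs for the bounds of~\cite{HK} on messages
of $b$ tokens and on $T$-interval connected networks. However, these
two theorems are false in the generality in which they are stated. We
give a counterexample in Section~\ref{sec:multiple}, which is
independent of the proof of Theorem~\ref{thm:main}. It leaves open
whether the two bounds hold for a worst-case initial distribution. The
bound for partial dissemination already has a proof of a few lines
in~\cite{HK}, and we do not revisit it.

\section{Related Work}
\label{sec:related}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l||c|c|c|}\hline
 & Upper bound \cite{KLO} & Earlier lower bounds & This paper\\ \hline\hline
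always connected & $O(nk)$ &
 $\Omega\big(\frac{nk}{\log n}\big)$ \cite{DPRS} &
 $\Omega\big(\frac{nk}{\log n}\big)$\\ \hline
always $c$-connected & $O\big(\frac{nk}{c}\big)$ &
 $\Omega\big(\frac{nk}{c\log^{3/2}n}\big)$,
 $\Omega\big(\frac{nk}{c^2\log n}\big)$ \cite{HK} &
 {\boldmath$\Omega\big(\frac{nk}{c\log n}\big)$}\\ \hline
\end{tabular}\\[1mm]
\caption{Rounds needed for token forwarding against a strongly
    adaptive adversary. The bound in bold is new.}
\label{table:bounds}
\end{table}

Table~\ref{table:bounds} lists the relevant bounds. The model and the
notion of a free edge, an edge over which no progress is made, are
from~\cite{KLO}. Dutta et al.~\cite{DPRS} (see also~\cite{DPRSV})
start from a random token distribution and show that every set of
nodes without a free edge has size $O(\log n)$. The first half of the
proof of Lemma~\ref{lem:middle} is a version of their argument. In one
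of their reductions they also merge the initial token holders into a
single super node, which is a precedent for the hub.

The closest work is of course~\cite{HK}, from which we keep three
ideas. The first is to handle an arbitrary initial distribution by
leaving a random set of node--token pairs out of the potential. The
second is to attach all but $O(c\log n)$ nodes by free edges. The
third is to count tokens learned instead of non-free edges. The use of
successive maximal independent sets in Lemma~\ref{lem:middle} is a
standard way to build multiply dominating sets, see, e.g.,
\cite{SYWH}. Section~\ref{sec:multiple} uses dependent random
choice~\cite{FS}. We prove what we need of all these tools.

Later work has adapted the technique to message
complexity~\cite{AKKMP} and has studied oblivious
adversaries~\cite{AALPR}; see~\cite{Michail} for a survey of the area.
We are not aware of another proof or an improvement of the bound for
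vertex connectivity, or of an earlier counterexample like the one in
Section~\ref{sec:multiple}.

\section{Model and Problem Definition}
\label{sec:model}

We work in the setting of~\cite{KLO,HK}.

\paragraph{Dynamic Networks:}
There is a fixed set $V$ of $n$ nodes, and each round $r=1,2,\dots$
has its own graph $G(r)$ on $V$. For $1\le c<n$, the network is
\emph{always $c$-vertex connected} if every $G(r)$ stays connected
when fewer than $c$ nodes are deleted. For $c=1$ we say \emph{always
    connected}. It is \emph{$T$-interval connected} if any $T$
consecutive graphs share a connected spanning subgraph. The graphs
come from a \emph{strongly adaptive adversary}, which sees the past
and the messages of round $r$ before it chooses $G(r)$.

\paragraph{The Token Dissemination Problem:}
Each of $k$ tokens starts at one or more nodes, and the goal is that
all nodes know all tokens. In each round of a \emph{token-forwarding
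    algorithm}, every node $u$ sends one token $i_u$ that it knows,
and all its neighbors learn this token. A silent node is treated as
sending a dummy token that everybody knows. The algorithm is
\emph{centralized} if the tokens $i_u$ are chosen with knowledge of
the state of all nodes. As in~\cite{HK}, we take $k$ to be at most
polynomial in $n$. (For larger $k$, our proof applies with $\log(nk)$
in place of $\log n$.) Throughout, $n$ is sufficiently large.

\section{Lower Bound}
\label{sec:lowerbound}

Fix a constant $0<\lambda<1$, on which the constants in the
$\Omega$-notation may depend. We assume that $c\le\lambda n$ and that
the nodes initially know at most $\lambda k$ tokens on average. Put
\[
    \eps:=\frac{1-\lambda}{3}
    \qquad\text{and}\qquad
    L:=\lceil\log_2(nk)\rceil+2 .
\]

\subsection{General Technique}
\label{sec:technique}

Let $W$ consist of the $\lfloor\eps n\rfloor$ nodes that initially
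know the fewest tokens, and call $H:=V\setminus W$ the \emph{hub}.
Since $c\le(1-3\eps)n$, we have
\begin{equation}\label{eq:sizes}
    |W|\le\eps n \qquad\text{and}\qquad |H|\ge c+2\eps n .
\end{equation}
The adversary only tries to delay a set $M$ of deliveries to nodes in
$W$. Choosing $M$ is the one probabilistic step of the proof.

\begin{lemma}\label{lem:sparse}
    There is a set $M$ of $\Omega(nk)$ pairs $(u,i)$, each consisting
    of a node $u\in W$ and a token $i$ that $u$ does not know
    initially, such that for every set $U$ of at most $L$ nodes and
    every set $I$ of at most $L$ tokens,
    \begin{equation}\label{eq:sparse}
        |M\cap(U\times I)|<\eps L^2 .
    \end{equation}
\end{lemma}
\begin{proof}
    By the choice of $W$, there are $N\ge(1-\lambda)k|W|=\Omega(nk)$
    eligible pairs. Put each of them into $M$ independently with the
    constant probability $p=4^{-1/\eps}$. By Chebyshev's inequality,
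    $|M|<pN/2$ has probability at most $4/(pN)<1/2$.

    There are at most $(nk)^L$ choices of nonempty $U$ and $I$. Each
    $U\times I$ has at most $2^{L^2}$ subsets, and a subset of size at
    least $\eps L^2$ lies in $M$ with probability at most
    $p^{\eps L^2}=4^{-L^2}$. So \eqref{eq:sparse} fails somewhere with
    probability at most $(nk)^L\,2^{-L^2}\le4^{-L}<1/2$, and some
    outcome has both properties.
\qed\end{proof}

Fix such a set $M$. We say that $u$ \emph{wants} token $i$ if
$(u,i)\in M$ and $u$ has not yet learned $i$. In particular, hub nodes
want nothing. The potential $\Phi$ is the number of pairs $(u,i)$ such
that $u$ wants $i$. It starts at $\Omega(nk)$ and has to reach $0$.
Once the tokens of a round are chosen, we call an edge $\{u,v\}$
\emph{free} if $u$ does not want $i_v$ and $v$ does not want $i_u$.

\subsection{Vertex Connectivity}
\label{sec:connectivity}

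Fix a round and the tokens $i_u$ sent in it. We construct a $c$-vertex
connected graph on which $\Phi$ drops by at most $3cL$. The first
lemma provides the middle layer $S$ of this graph.

\begin{lemma}\label{lem:middle}
    There is a set $S\subseteq W$ of at most $cL$ nodes such that
    every node in $W\setminus S$ has free edges to $c$ nodes in $S$.
\end{lemma}
\begin{proof}
    Any $L$ nodes span a free edge. Indeed, suppose that a set $U$ of
    $L$ nodes does not, and let $I$ be the set of tokens they send.
    Nobody wants the token it sends itself, so the nodes of $U$ send
    distinct tokens. Every two nodes $u,v\in U$ contribute $(u,i_v)$
    or $(v,i_u)$ to $M\cap(U\times I)$, and these contributions are
    all different. As $\binom L2\ge L^2/3\ge\eps L^2$, this
    contradicts~\eqref{eq:sparse}.

    Now take the graph of free edges on $W$, and remove a maximal
    independent set from it $c$ times in a row. Let $S$ be the set of
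    removed nodes, so $|S|\le cL$. By maximality, a node that is never
    removed has a free edge into each of the $c$ disjoint sets.
\qed\end{proof}

It remains to attach $S$ to the hub. Let $x:=\lceil cL/(\eps n)\rceil$,
and let $X$ consist of the $x$ tokens with the most senders in the hub
(or of all tokens, if there are fewer than $x$). The adversary is
willing to let the nodes of $S$ learn these tokens. Accordingly, call
a hub node $v$ \emph{costly} for a node $u$ if $u$ wants $i_v$ and
$i_v\notin X$, and \emph{cheap} for $u$ otherwise.

\begin{lemma}\label{lem:attach}
    With fewer than $L$ exceptions, every node has at least $c$ cheap
    hub nodes.
\end{lemma}
\begin{proof}
    Suppose that $U$ is a set of $L$ exceptions. The hub nodes that
    send a token of $X$ are cheap for everybody, so there are fewer
    than $c$ of them. By the choice of $X$, every token outside $X$
    then has at most $c/x\le\eps n/L$ senders in the hub.

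    We count the pairs $(u,v)\in U\times H$ in which $v$ is costly for
    $u$. By~\eqref{eq:sizes}, each $u\in U$ is in more than
    $|H|-c\ge2\eps n$ of them, so there are more than $2\eps nL$
    pairs.

    On the other hand, let $I$ be the set of tokens outside $X$ that
    are wanted by at least $\eps L$ nodes of $U$. Any $L$ such tokens
    would violate~\eqref{eq:sparse}, so $|I|<L$. Hence at most
    $\eps n$ hub nodes send a token of $I$, and each of them is in at
    most $L$ pairs. Every other hub node is in at most $\eps L$ pairs.
    This gives at most $\eps n\cdot L+n\cdot\eps L=2\eps nL$ pairs, a
    contradiction.
\qed\end{proof}

The two lemmas together describe the adversary's move.

\begin{theorem}\label{thm:main}
    Let $\lambda<1$ be a constant and let $1\le c\le\lambda n$.
    Consider any initial distribution of $k$ tokens in which the nodes
    know at most $\lambda k$ tokens on average. There is a strongly
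    adaptive adversary that keeps the network always $c$-vertex
    connected and against which every execution of every centralized,
    possibly randomized, token-forwarding algorithm needs
    \[
        \Omega\left(\frac{nk}{c\log n}\right)
    \]
    rounds to deliver all tokens to all nodes.
\end{theorem}
\begin{proof}
    In each round, the adversary takes the set $S$ from
    Lemma~\ref{lem:middle} and builds the following graph.
    \begin{enumerate}
    \item The hub $H$ is a clique.
    \item Each node of $S$ is joined to $c$ hub nodes, which are cheap
        for it unless it is an exception in Lemma~\ref{lem:attach}.
    \item Each node of $W\setminus S$ is joined to $c$ nodes of $S$ by
        free edges.
    \end{enumerate}
    Delete fewer than $c$ nodes. What is left of $H$ is a nonempty
    clique, every remaining node of $S$ has a neighbor in this clique,
    and every remaining node of $W\setminus S$ has a remaining
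    neighbor in $S$. So the graph is $c$-vertex connected.

    A wanted token can only arrive at a node of $S$, and only from one
    of its $c$ neighbors in the hub. Each of the fewer than $L$
    exceptions thus receives at most $c$ wanted tokens. Every other
    node of $S$ receives at most $x$ different ones, as they all lie
    in $X$. Since $|S|\le cL$ and $|S|\le|W|\le\eps n$, the potential
    drops by at most
    \[
        cL+x|S|\;\le\;cL+|S|+\frac{cL}{\eps n}\,|S|\;\le\;3cL .
    \]
    It therefore takes at least $|M|/(3cL)=\Omega(nk/(c\log n))$
    rounds for $\Phi$ to reach $0$.
\qed\end{proof}

\paragraph{The Range of \boldmath$c$:}
The statement of \cite[Theorem~6]{HK} does not mention an upper limit
on $c$. Its proof selects a set of $\Theta(c\log n)$ nodes and so
presupposes $c=O(n/\log n)$, which Theorem~\ref{thm:main} covers. Some
limit is necessary: if $c=n-1$ and each node starts with one of $k=n$
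tokens, the graph is complete and one round suffices. For a worst-case
initial distribution, our bound holds for all $c<n$. Indeed, if
$c>n/2$, placing all tokens at a single node forces $k\ge nk/(2c)$
rounds.

\section{Multiple Tokens per Round and Interval Connectivity}
\label{sec:multiple}

Theorems~4 and~5 of~\cite{HK} concern any initial distribution in
which the nodes know at most $k/2$ tokens on average. They assert
lower bounds of $\Omega(nk/(b^2\log n\log\log n))$ if a message holds
$b$ tokens, and of $\Omega(nk/(T^2\log n))$ in $T$-interval connected
networks. Both rest on Lemma~2 of that paper. Its proof passes from
edge weights, which count a missing token once per sender, to the
number of missing tokens in the union of the messages. This step fails
when messages overlap, and an algorithm can exploit the overlap.

\begin{theorem}\label{thm:counter}
    Let $k=n$ and $b=T=\lceil40\ln n\rceil$. There is an initial
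    distribution, with at most $k/2$ tokens per node on average, from
    which deterministic centralized token forwarding finishes
    \begin{enumerate}
    \item[(a)] in $O(n^2/\log^5n)$ rounds in always connected
        networks, with $b$ tokens per message, and
    \item[(b)] in $O(n^2/\log^4n)$ rounds in $T$-interval connected
        networks, with one token per message.
    \end{enumerate}
\end{theorem}

For these parameters, the asserted lower bounds are
$\Omega(n^2/(\log^3n\log\log n))$ and $\Omega(n^2/\log^3n)$.

\begin{proof}
    Give each token to each node independently with probability $1/3$.
    With probability $1-o(1)$, every token is known to some node and
    the average node knows at most $k/2$ tokens. By Hoeffding's
    inequality, the probability that some $b$ nodes and $b$ tokens
    span at most $b^2/6$ known pairs is at most
    $n^{2b}e^{-b^2/18}=o(1)$. So we can fix a distribution with the
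    first two properties in which, moreover,
    \begin{equation}\label{eq:few}
        \text{for every set $P$ of $b$ tokens, fewer than $b$ nodes
            miss at least $5b/6$ tokens of $P$.}
    \end{equation}
    Let $q:=(\ln n)^{-5}$ and
    $j:=\lceil\log_{6/5}(1/q)\rceil=O(\log\log n)$. For (a), the
    algorithm starts a new \emph{phase} as long as at least $qn^2$
    node--token pairs are missing.

    A phase uses a set $P$ of $b$ tokens such that each $j$-subset of
    $P$ is missed entirely by at least $\sqrt n$ nodes. To see that
    $P$ exists, pick $2j$ nodes uniformly and independently, and let
    $Q$ be the set of tokens that all of them miss. By convexity, the
    expected size of $Q$ is at least $nq^{2j}=n^{1-o(1)}\ge b+1$. The
    expected number of $j$-subsets of $Q$ that are missed entirely by
    fewer than $\sqrt n$ nodes is at most $n^j(n^{-1/2})^{2j}=1$. For
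    some outcome, deleting one token from each such subset therefore
    leaves at least $b$ tokens.

    During the phase, every node sends all tokens of $P$ that it
    knows. The phase ends once it has delivered $\sqrt n$ or more
    missing pairs. Consider one of its rounds, and let $D_u$ be the
    set of tokens of $P$ that $u$ misses when the round begins. Fewer
    than $\sqrt n$ nodes have learned anything in the phase so far.
    Hence every $j$-subset of $P$ lies in one of the inclusion-maximal
    sets among the $D_u$.

    For each maximal set $D$, some node $u$ with $D_u=D$ learns a
    token in this round. Indeed, $D$ is nonempty and every token is
    known somewhere, so by connectivity there is an edge $\{u,v\}$
    with $D_u=D\ne D_v$. By maximality $D\not\subseteq D_v$, so $v$
    sends a token of $D$. Together with~\eqref{eq:few}, this shows
    that at most $b^2$ rounds of the phase have a maximal set of size
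    at least $5b/6$. In any other round, each maximal set contains at
    most a $(5/6)^j\le q$ fraction of the $j$-subsets of $P$. There
    are then at least $1/q$ maximal sets, so at least $1/q$ pairs are
    delivered.

    A phase thus lasts at most $b^2+\lceil q\sqrt n\,\rceil$ rounds.
    There are at most $n^{3/2}$ phases, which take $O(qn^2)$ rounds in
    total. Afterwards fewer than $qn^2$ pairs are missing, and sending
    an unfinished token from all its holders delivers at least one of
    them per round. This proves (a).

    For (b), replace each round by $T=b$ rounds in which every node
    sends its message token by token. Some connected spanning subgraph
    is present in all of these rounds and carries the complete
    messages. The analysis above uses nothing more, and it allows
    additional deliveries over other edges. The running time grows by
    a factor of $b$.
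\qed\end{proof}

\end{document}
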